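# UNIFORM CONVERGENCE TO LOCAL TIMES OF FRACTIONAL STABLE MOTIONS: ARBITRARY INNOVATIONS AND THE EXACT RANGE OF BANDWIDTHS

Claude

*Autonomous unpublished manuscript*

Let $S_k$ be the partial sums of a linear process whose i.i.d. innovations are attracted to a strictly $\alpha$-stable law, so that $\gamma_n^{-1}S_{[nt]}$ converges to a linear fractional stable motion with index $0<H<1$ and local time $L(t,x)$. We study the convergence of $n^{-1}\beta_n\sum_{k\le nt}f(\beta_n(\gamma_n^{-1}S_k-x))$ to $L(t,x)\int f$, where $\beta_n\to\infty$ and $\beta_n=o(n)$. In the fractional case $H\ne1/\alpha$, the finite-dimensional distributions converge for every integrable $f$, with no smoothness condition on the innovations. For every directly Riemann integrable $f$ with $\int f\neq0$, the convergence is uniform on $[0,1]\times\mathbb R$ if and only if $\beta_n\log n=o(n)$. We also find the exact asymptotics of the largest gap left by the points $\gamma_n^{-1}S_k$ in an interval. When $H=1/\alpha$, the same criterion holds if the characteristic function of the innovations satisfies $1-|\psi(u)|\ge c|u|^{-\kappa}$ at infinity for some $\kappa<\alpha/(\alpha-1)$, and this range of $\kappa$ cannot be enlarged.

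## 1. Introduction.

Let $X_k=\sum_{j\ge0}c_j\xi_{k-j}$, where the $\xi_j$ are i.i.d. and attracted to a strictly stable law, and let $S_k=X_1+\dots+X_k$. Under the conditions of Section 2, $\gamma_n^{-1}S_{[nt]}$ converges to a linear fractional stable motion (LFSM) with local time $L(t,x)$. The functionals

$$L_n^f(t,x)=\frac{\beta_n}{n}\sum_{k=1}^{[nt]}f\big(\beta_n(\gamma_n^{-1}S_k-x)\big)$$

are basic to regression with nonstationary covariates. Jeganathan [(2004), Theorem 2] proved that their finite-dimensional distributions converge to those of $L(t,x)\int f$. He assumed that $\beta_n\to\infty$, $\beta_n=o(n)$, $f$ is directly Riemann integrable, and $\psi(u)=Ee^{iu\xi_1}$ satisfies Cramér's condition $\limsup_{|u|\to\infty}|\psi(u)|<1$. For random walks see Borodin and Ibragimov (1995). Later treatments, such as Wang and Phillips (2009) and Kasparis (2026), also impose smoothness conditions.

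The closest uniform result is that of Duffy [(2016), Theorem 3.1], who assumes $\psi\in L^p$ for some $p$ and $\beta_n=o(n/\log^2n)$. His convergence is uniform on compact sets of $x$. It extends to the whole line if the extremes of $\gamma_n^{-1}S_{[nt]}$ converge to those of the limit, which fails when $H<1/\alpha$ and $\alpha<2$. Duffy also discusses a related theorem of Liu, Chan and Wang, which assumes a strong approximation at a polynomial rate.

We show that in the fractional case no smoothness assumption is needed; for example, $\xi_1=\pm1$ is allowed. We prove uniform convergence in time and on the whole line, with no assumption on extremes, and we determine exactly the sequences $\beta_n$ for which it holds.

There are three ingredients. First, the weights $c_0+\dots+c_j$ change by small steps, so the products of values of $\psi$ that arise are governed by averages of $|\psi|^2$ over intervals. Those averages stay below one even for lattice laws. Second, an exponential inequality compares the occupation counts of adjacent intervals relative to their own size. Third, the necessity of the condition on $\beta_n$ comes from a study of the intervals that are never visited.

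Section 2 gives the assumptions and Section 3 the results. Section 4 deduces them from two propositions, which are proved in Section 6 from the estimates of Section 5.

NOTATION. The letters $C,c$ denote positive constants whose values may change, and $a\asymp b$ means $cb\le a\le Cb$. We write $E_i,P_i$ for conditioning on $\mathcal F_i=\sigma(\xi_j:j\le i)$, $\mathbb I_A$ for an indicator and $|I|$ for the length of an interval. We put $Y_k=S_k/\gamma_n$ and $\rho_k=\gamma_n/\gamma_k$. Time ranges over $[0,1]$; any other bounded horizon changes only constants.

## 2. Preliminaries.

Let $Z_\alpha$, $0<\alpha\le2$, be a strictly stable Lévy motion on $\mathbb R$, symmetric if $\alpha=1$, with $|Ee^{iuZ_\alpha(1)}|=e^{-|u|^\alpha}$. We assume that $b_n^{-1}(\xi_1+\dots+\xi_n)$ converges in distribution to $Z_\alpha(1)$. We also assume $c_0\neq0$ and one of the two conditions of Jeganathan (2004).

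**(C.1)** For large $j$, $c_j=j^{d-1}R(j)$, where $d=H-1/\alpha\ne0$, $0<H<1$, and $R>0$ is slowly varying. If $d<0$, then $\sum c_j=0$. Here $\gamma_n=nc_nb_n$.

**(C.2)** $1<\alpha\le2$, $\sum|c_j|<\infty$ and $\sum c_j>0$. Here $H=1/\alpha$ and $\gamma_n=b_n\sum c_j$.

The choice of signs is no restriction, and we alter finitely many $\gamma_n$ so that all are positive. *Under* (C.2) *only*, we further assume

**(C.3)** $\liminf_{|u|\to\infty}|u|^{\kappa}(1-|\psi(u)|)>0$ for some $0<\kappa<\alpha/(\alpha-1)$.

This is a weak Cramér condition in the sense of Angst and Poly (2017). It follows from Cramér's condition and also admits discrete laws.

The following is due to Kasahara and Maejima [(1988), Theorems 5.1–5.3]; see also Duffy [(2016), Proposition 2.1].

PROPOSITION 1. *The finite-dimensional distributions of $Y_{[nt]}$ converge to those of $\Lambda(t)$, where $\Lambda=Z_\alpha$ under* (C.2), *while under* (C.1)
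$$\Lambda(t)=\frac1d\int\{(t-s)_+^d-(-s)_+^d\}\,Z_\alpha(ds).$$

We take a measurable version of $\Lambda$. Its local time $L(t,\cdot)$ is the density of the measure $\mu_{\infty,t}(A)=\int_0^t\mathbb I_A(\Lambda(s))\,ds$. We always use the continuous version, constructed in Proposition 6.

We need some standard facts on regular variation; see Bingham, Goldie and Teugels (1987). Put $g_j=c_0+\dots+c_j$, with $g_j=0$ for $j<0$. Then

$$S_k=\sum_{j\ge0}(g_j-g_{j-k})\xi_{k-j}.\tag{1}$$

Under (C.1), $g_j\sim jc_j/d$. In both cases $\gamma_k\asymp|g_k|b_k$ for large $k$, and $\gamma_k$ is regularly varying with index $H$. Fix $\eta\in(0,1)$ with $H(1+\eta)<1$. By Karamata's theorem,

$$\sum_{k\le n}\rho_k\le Cn,\qquad\sum_{k\le n}\rho_k^{1+\eta}\le Cn.\tag{2}$$

The function $\omega(u)=1-|\psi(u)|^2=E[1-\cos u(\xi_1-\xi_2)]$ is even and uniformly continuous, and $\sqrt\omega$ is subadditive. Hence

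$$|\psi|\le e^{-\omega/2},\qquad\omega(u+v)\ge\tfrac12\omega(u)-\omega(v).\tag{3}$$

Also, $\omega$ is regularly varying at $0$ with index $\alpha$, and $k\omega(v/b_k)\to2|v|^\alpha$ locally uniformly. By Potter's bounds we can fix $\delta>0$ such that $\omega>0$ on $(0,\delta]$ and, for each $v_0>0$ and all large $k$,

$$k\,\omega(v/b_k)\ge c|v|^{\alpha/2},\qquad v_0\le|v|\le\delta b_k.\tag{4}$$

## 3. Statements and discussion of the main results.

Except in Theorem 5, we assume throughout either (C.1), or (C.2) with (C.3). We also assume $\beta_n\to\infty$ and $\beta_n=o(n)$.

Let $\operatorname{osc}_f(y,\varepsilon)=\sup_{|y'-y|<\varepsilon}|f(y')-f(y)|$. A Borel function $f$ is *directly Riemann integrable* if it is integrable and

$$\lim_{\varepsilon\downarrow0}\int\operatorname{osc}_f(y,\varepsilon)\,dy=0.\tag{5}$$

This covers every $f$ in Theorem 2 of Jeganathan (2004).

THEOREM 2. *Let $f$ be an integrable Borel function. Under* (C.2), *assume also* (5). *Then the finite-dimensional distributions of $L_n^f$ converge to those of $L\int f$.*

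REMARK 1. Under (C.1) this contains Theorems 2 and 3 of Jeganathan (2004), without their additional conditions on $\xi_1$ and $f$. Remark 2 of that paper announces extensions to nonlattice innovations when $\beta_n=O(b_n)$ and to lattice innovations when $\beta_n=o(b_n)$. These exclude the basic case $\beta_n=\gamma_n$, $H>1/\alpha$.

The condition $\beta_n=o(n)$ is necessary. If $\beta_n\ge\varepsilon n$ and $f=\mathbb I_{[0,1]}$, then $L_n^f$ takes no value in $(0,\varepsilon)$. But $L(1,\cdot)$ is a continuous probability density, so $P(0<L(1,x)<\varepsilon)>0$ for some rational $x$.

THEOREM 3. *Let $f$ be directly Riemann integrable. If*

$$n^{-1}\beta_n\log n\to0,\tag{6}$$

*then $L_n^f$ converges in distribution to $L\int f$ in $\ell^\infty([0,1]\times\mathbb R)$. Conversely, if $\int f\ne0$ and $L_n^f(1,\cdot)$ converges in distribution to $L(1,\cdot)\int f$ in $\ell^\infty(\mathbb R)$, then* (6) *holds.*

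REMARK 2. The proof is uniform over $\beta_n\in[\beta_n',\beta_n'']$ when $\beta_n'\to\infty$ and $\beta_n''$ satisfies (6). So data-dependent bandwidths are allowed, as in Duffy (2016). It is also uniform over any class of functions that has an integrable envelope and satisfies (5) uniformly. Duffy's condition on the tails of $f$ differs from ours; both admit all compactly supported Riemann integrable functions.

The next result identifies an obstruction at the threshold. For a nondegenerate compact interval $J$, let $D_n(J)$ be the length of the longest open subinterval of $J$ containing none of $Y_1,\dots,Y_n$.

THEOREM 4. *Under* (C.2), *assume also that $\xi_1$ has no atoms; under* (C.1), *assume nothing further. Then*
$$\frac{\log n}{nD_n(J)}\to\min_{x\in J}L(1,x)\qquad\text{in distribution.}$$

REMARK 3. This is the analogue of the law of the maximal spacing of an i.i.d. sample [see Deheuvels (1984)], with $L(1,\cdot)$ in place of the density. Vysotsky (2015) studied the largest gap in the whole range of a random walk. That gap occurs near the extremes and is of a different order.

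Theorems 2–4 hold jointly with Proposition 1, as their proofs show. We do not claim that (C.3) is necessary for each individual law, but its range of exponents is exact.

THEOREM 5. *Let $1<\alpha\le2$. There is a random walk satisfying* (C.2), *and the inequality in* (C.3) *with $\kappa=\alpha/(\alpha-1)$, for which $L_n^f(1,0)$ does not converge in distribution to $L(1,0)\int f$. Here $f$ is the indicator of a bounded interval, and $\beta_n$ is a suitable sequence with $\beta_n\to\infty$, $\beta_n=o(n)$.*

## 4. Proofs of the results.

For $j\ge1$ let $I_j(x)$ be the interval $[l2^{-j},(l+1)2^{-j})$ containing $x$. Put
$$\mu_{n,t}(A)=\frac1n\sum_{k=1}^{[nt]}\mathbb I_A(Y_k),\qquad \ell_{n,j}(t,x)=2^j\mu_{n,t}(I_j(x)),$$
the second definition being used also for $n=\infty$.

We first construct a coupling. The variable $\mu_{n,t}(I)$ differs from $\int_0^t\mathbb I_I(Y_{[ns]})\,ds$ by at most $2/n$, and $\Lambda(s)$ has a continuous law for $s>0$. By Proposition 1, Fubini's theorem and bounded convergence, all mixed moments of the bounded variables $\mu_{n,t}(I)$, for intervals $I$, converge to those of the $\mu_{\infty,t}(I)$. This remains true with bounded continuous functions of finitely many $Y_{[ns]}$ as additional factors.

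By Skorokhod's representation, we can therefore place $\Lambda$ and, for each $n$, a copy of $(\xi_j)$ on one standard probability space so that $\mu_{n,t}(I)\to\mu_{\infty,t}(I)$ a.s. for rational $t$ and dyadic $I$. The measure $\mu_{n,t}-\mu_{n,s}$ has mass at most $t-s+1/n$, so Scheffé's lemma gives

$$\sup_{t,x}|\ell_{n,j}(t,x)-\ell_{\infty,j}(t,x)|\to0\quad\text{a.s., for each }j.\tag{7}$$

We work on this space from now on.

PROPOSITION 6. *As $j\to\infty$, $\ell_{\infty,j}$ converges uniformly a.s., and in $\mathbf L^2$ at each point, to a local time $L$. This $L$ is bounded and uniformly continuous, and it vanishes as $|x|\to\infty$. Further, let $j_n\to\infty$.*

(i) *If $2^{j_n}=o(n)$, then $\sup_{n,t,x}E\ell_{n,j_n}(t,x)<\infty$, and $\ell_{n,j_n}(t,x_n)\to L(t,x)$ in $\mathbf L^2$ whenever $x_n\to x$.*

(ii) *If $2^{j_n}\log n=o(n)$, then $\sup_{t,x}|\ell_{n,j_n}-L|\to0$ in probability.*

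PROPOSITION 7. *Let $s>0$ and $L_J=\min_{x\in J}L(1,x)$.*

(i) $P(sL_J<1,\ nD_n(J)<s\log n)\to0$.

(ii) *Under the assumptions of Theorem* 4, $P(sL_J>1,\ nD_n(J)>s\log n)\to0$.

Since $s$ is arbitrary, Proposition 7 gives Theorem 4, with convergence in probability.

PROOF OF THEOREM 2. We have $L_n^f(t,x)=\beta_n\int f(\beta_n(z-x))\,\mu_{n,t}(dz)$. Compare $\mu_{n,t}$ with the measure $\ell_{n,j}(t,z)\,dz$, which gives the same mass to each dyadic interval of length $2^{-j}$. This yields

$$\begin{aligned}\Big|L_n^f(t,x)-L(t,x)\!\int\! f\Big|\le{}&\int\operatorname{osc}_f(y,\beta_n2^{-j})\,\ell_{n,j}(t,x+y/\beta_n)\,dy\\&+\int|f(y)|\,\big|\ell_{n,j}(t,x+y/\beta_n)-L(t,x)\big|\,dy.\end{aligned}\tag{8}$$

Choose $j=j_n$ with $\beta_n=o(2^{j_n})$ and $2^{j_n}=o(n)$. If (5) holds, both terms tend to $0$ in mean, by Proposition 6(i) and dominated convergence.

Under (C.1), Lemma 10 below shows that $Y_k$ has a density bounded by $C\rho_k$. By (2), $E|L_n^f(t,x)|\le C\int|f|$ for every integrable $f$. Approximating $f$ in $L^1(\mathbb R)$ by continuous functions of compact support completes the proof. □

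PROOF OF THEOREM 3. Under (6), choose $j_n$ with $\beta_n=o(2^{j_n})$ and $2^{j_n}\log n=o(n)$. The right side of (8) tends to $0$ uniformly in $(t,x)$, in probability. This follows from (5), Proposition 6(ii), and the boundedness and uniform continuity of $L$.

For the converse, normalize $\int f=1$ and suppress $t=1$. Apply the portmanteau theorem to the modulus of continuity of $L_n^f$ and to its supremum outside a compact set. Together with the pointwise convergence in probability just proved, this gives $\sup_x|L_n^f(x)-L(x)|\to0$ in probability.

Fix $\varepsilon$ such that $f^*=|f|+\operatorname{osc}_f(\cdot,\varepsilon)$ is integrable. Then

$$|f(y)|\le\frac1{2\varepsilon}\int_{y-\varepsilon}^{y+\varepsilon}f^*,\tag{9}$$

so $f$ is bounded. For integrable $h$ we have $L_n^{f*h}(x)=\int h(y)L_n^f(x+y/\beta_n)\,dy$, and hence

$$\sup_x\Big|L_n^{f*h}(x)-L(x)\!\int\! f*h\Big|\to0\quad\text{in probability.}\tag{10}$$

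Let $F\ge0$ be a multiple of a dilated Fejér kernel such that $F\ge1/(2\varepsilon)$ on $[-\varepsilon,\varepsilon]$ and $\hat f$ has no zero on the compact support of $\hat F$. By Wiener's division lemma, $F=f*h$ for some integrable $h$. So (10) applies to
$$F_1=F*\big(f^*\mathbb I_{\{|y|>A-\varepsilon\}}\big).$$
Fix $A$ so large that $\int F_1\le1/2$. By (9), $|f(y)|\le F_1(y)$ for $|y|>A$.

Suppose that $\beta_n\log n\ge n/K$ along a subsequence, and let $s=4AK$. The continuous probability density $L$ takes values in $(0,1/s)$. Hence some interval $J$ with rational endpoints satisfies $P(0<L_J<1/s)>0$. On this event, outside a set of probability $o(1)$, Proposition 7(i) provides $x_n\in J$ with $\beta_n|Y_k-x_n|>A$ for all $k\le n$. Then
$$L(x_n)-o_P(1)\le L_n^f(x_n)\le L_n^{F_1}(x_n)\le\tfrac12L(x_n)+o_P(1).$$
This contradicts $L(x_n)\ge L_J>0$. □

PROOF OF THEOREM 5. Take $c_0=1$ and $c_j=0$ for $j\ge1$. Let $\xi_k=\xi_k'+\vartheta\xi_k''$, where $\vartheta\in(0,1)$ is irrational and the $\xi_k',\xi_k''$ are i.i.d., symmetric and integer valued, with characteristic function $\chi$.

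Write $\|v\|$ for the distance from $v$ to $\mathbb Z$. In both cases below, $1-|\chi(2\pi v)|\asymp\Phi(\|v\|)$ for an increasing $\Phi$. If $q$ is an integer nearest to $v\ge1$, then $\|q\vartheta\|\le\|v\|+\|\vartheta v\|$. Therefore

$$1-|\psi(2\pi v)|\ge c\,\Phi(\|q\vartheta\|/2).\tag{11}$$

For $\alpha=2$, let $\xi_1'$ be uniform on $\{-1,0,1\}$ and $\vartheta=\sqrt2-1$. Then $\Phi(v)=v^2$ and $\|q\vartheta\|\ge c/q$, so (11) gives $\kappa=2$. The planar walk with steps $(\xi_k',\xi_k'')$ is recurrent, so $\#\{k\le n:S_k=0\}\to\infty$ a.s. If $n/\beta_n\to\infty$ slowly enough and $f=\mathbb I_{[-1,1]}$, then $L_n^f(1,0)\to\infty$ in probability.

For $\alpha<2$, let $P(\xi_1'=k)$ be proportional to $(2+|k|)^{-1-\alpha}/\log(2+|k|)$. Then $\Phi(v)=v^\alpha/\log(1/v)$, and $\xi_1$ is attracted to the symmetric stable law with $b_n\asymp(n/\log n)^{1/\alpha}$. Put $\tau=1/(\alpha-1)>1$, so that $\kappa=\alpha\tau=1+\tau$. Choose $\vartheta$ so that the denominators of its continued fraction convergents satisfy
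$$q_{i+1}\asymp q_i^\tau(\log q_i)^{-1/\alpha}.$$
For $q_i\le q<q_{i+1}$ we have $\|q\vartheta\|\ge\|q_i\vartheta\|\asymp1/q_{i+1}$. Since $\Phi(1/q_{i+1})\asymp q_i^{-\kappa}\ge q^{-\kappa}$, (11) gives the inequality in (C.3).

For $n=[q_i^\kappa/\log q_i]$ set $\beta_n=q_ib_n$, and for other $n$ set $\beta_n=\sqrt n$. Along the first sequence,
$$\beta_n/n\asymp(\log q_i)^{1-2/\alpha}\to0,\qquad b_n\|q_i\vartheta\|\asymp(\log q_i)^{-1/\alpha}\to0.$$
By Lévy's inequality, $\max_{k\le n}|\xi_1''+\dots+\xi_k''|=O_P(b_n)$. Hence $\max_{k\le n}\|\beta_nY_k\|=\max_{k\le n}\|q_iS_k\|\to0$ in probability. For $f=\mathbb I_{[1/3,2/3]}$ we get $P(L_n^f(1,0)=0)\to1$ along this sequence. However, $EL(1,0)=p(0)\int_0^1t^{-1/\alpha}dt>0$, where $p$ is the stable density. □

## 5. Auxiliary results for the proofs of Propositions 6 and 7.

Fix $\theta$ such that
$$\max(1-H,-d)<\theta<1-d\ \text{ under (C.1)},\qquad 1-H<\theta<1/\kappa\ \text{ under (C.2)}.$$
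With $\sigma=(\theta+H-1)/2>0$ we have $k^{-\theta}/\gamma_k\le Ck^{-1-\sigma}$.

LEMMA 8. *There is $a>0$ such that, for all $k\geq1$ and $|u|\le k^\theta$,*
$$\Omega_k(u):=\sum_{k/2\le j<k}\omega(ug_j)\ge c(\gamma_k|u|)^a-C.$$

PROOF. We may assume that $k$ is large and $u\ge1/\gamma_k$. Choose $D$ with $D^{-1}\le g_j/g_k\le D$ for $k/2\le j<k$. If $u|g_k|\le\delta/D$, then (4) gives $\Omega_k(u)\ge c(\gamma_ku)^{\alpha/2}$. Suppose that $u|g_k|>\delta/D$. Since $\gamma_ku\le Ck^{1+\theta}$, it suffices to bound $\Omega_k(u)$ below by a positive power of $k$.

Under (C.2) and (C.3), $\omega$ has no zero other than $0$, because all multiples of a zero are zeros. Thus $\omega(v)\ge c|v|^{-\kappa}$ for $|v|\ge\delta/D^2$. Since $g_j$ is bounded, $\Omega_k(u)\ge ck^{1-\kappa\theta}$.

Under (C.1), the points $ug_j$, $\lceil k/2\rceil-1\le j<k$, partition an interval $I$ into pieces of lengths $uc_j\asymp uc_k\le k^\theta c_k\to0$. The length $|I|\asymp ukc_k\asymp u|g_k|$ is bounded away from $0$. With $\operatorname{sinc}y=(\sin y)/y$,
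$$\frac1{|I|}\int_I\omega\ \ge\ 1-E\big|\operatorname{sinc}\big(|I|(\xi_1-\xi_2)/2\big)\big|\ \ge\ c.$$
Indeed, the middle expression is a positive continuous function of $|I|>0$, with limit $P(\xi_1\ne\xi_2)>0$ at infinity. By uniform continuity of $\omega$,
$$Cuc_k\,\Omega_k(u)\ge\sum_{k/2\le j<k}uc_j\,\omega(ug_j)=\int_I\omega+o(|I|)\ge c|I|,$$
uniformly in $u$. Hence $\Omega_k(u)\ge ck$. □

We shall use Esseen's (1968) concentration inequality in dimensions one and two. It states that a random vector with characteristic function $\varphi$ lies in a given box with sides $h_i$ with probability at most $C(\prod h_i)\int_{\{|u_i|\le1/h_i\}}|\varphi|$.

LEMMA 9. *Let $i\ge0$ and $k\ge1$. For every interval $I$,*

$$P_i(Y_{i+k}\in I)\le C(|I|\rho_k+k^{-1-\sigma}).\tag{12}$$

*Let $U$ be an $\mathcal F_i$-measurable union of $N\geq1$ disjoint intervals of length $w$, contained in an interval $J$. Then*

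$$\Big|\frac1NP_i(Y_{i+k}\in U)-\frac w{|J|}P_i(Y_{i+k}\in J)\Big|\le C\big(w|J|^\eta\rho_k^{1+\eta}+k^{-1-\sigma}\big).\tag{13}$$

PROOF. By (1), $S_{i+k}$ is the sum of an $\mathcal F_i$-measurable variable and $T=\sum_{j<k}g_j\xi_{i+k-j}$, which is independent of $\mathcal F_i$. By (3) and Lemma 8, $|Ee^{iuT}|\le C\exp\{-c(\gamma_k|u|)^a\}$ for $|u|\le k^\theta$. Thus $T$ lies in any interval of length $k^{-\theta}$ with probability at most $Ck^{-\theta}/\gamma_k\le Ck^{-1-\sigma}$.

Let $\Theta$ be an independent variable with density proportional to $y^{-4}\sin^4(y/4)$. It has a finite mean, and its characteristic function vanishes outside $[-1,1]$. The distribution functions of $T$ and $T+k^{-\theta}\Theta$ differ by at most $Ck^{-1-\sigma}E(1+|\Theta|)$. By Fourier inversion, $T+k^{-\theta}\Theta$ has a density bounded by $C/\gamma_k$, whose derivative is bounded by $C/\gamma_k^2$.

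After translating and rescaling, we obtain an $\mathcal F_i$-measurable density $p$ such that
$$\sup_I\Big|P_i(Y_{i+k}\in I)-\int_Ip\Big|\le Ck^{-1-\sigma},\qquad p\le C\rho_k,$$
and $|p(x)-p(x')|\le C\rho_k\min(1,\rho_k|x-x'|)\le C\rho_k^{1+\eta}|x-x'|^\eta$. This gives (12). Comparing the averages of $p$ over $U$ and over $J$ gives (13). □

The next lemma rests on the classical observation that an infinite convolution of discrete laws can be smooth; see Jessen and Wintner (1935).

LEMMA 10. *Under* (C.1), *$S_k$ has a density bounded by $C/\gamma_k$.*

PROOF. By (1), (3) and Lemma 8, the integral of $|Ee^{iuS_k}|$ over $|u|\le k^\theta$ is at most $C/\gamma_k$.

Choose $D$ with $D^{-1}\le c_l/c_m\le D$ for $m/2\le l\le2m$ and large $m$. Let $k$ be large and $u>k^\theta$, and let $m$ be the largest integer with $ukc_m\ge\delta/D^2$. Since $\theta+d>0$, we have $m\ge2k$. Since $uc_{m+1}<\delta$ and $c_l\ge l^{d-2}$ for large $l$, we also have $m\ge cu^{1/(2-d)}$.

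For $m\le j\le2m$,
$$u(g_j-g_{j-k})=u(c_{j-k+1}+\dots+c_j)\in[\delta/D^3,\delta].$$
Therefore $|Ee^{iuS_k}|\le e^{-cm}\le\exp\{-cu^{1/(2-d)}\}$, and the integral over $|u|>k^\theta$ is $O(1/\gamma_k)$. For each of the finitely many remaining $k$, the same bound holds for large $u$. Fourier inversion completes the proof. □

LEMMA 11. *Assume* (C.1). *Fix $r\ge1$ and $0<\zeta<\min\{(1-H)/4,H/6\}$. If $I$ is an interval with $\gamma_n|I|\le n^{-(1-H)/2}$, then for $i\ge0$ and $1\le k\le n$,*
$$P_i(Y_{i+k}\in I,\ Y_{i+k+r}\in I)\le C_r\big(|I|\rho_kk^{-\zeta}+k^{-1-\sigma}\big).$$

PROOF. Put $h=\gamma_n|I|$, so that $h\le k^{-2\zeta}$. By (12) we may assume that $k$ is large and $h>k^{-\theta}$. Let $e_j=g_{j+r}-g_j\sim rc_j$. Condition on all innovations except $\xi_{i+1},\dots,\xi_{i+k}$, and apply Esseen's inequality to $(S_{i+k},S_{i+k+r}-S_{i+k})$. The probability is at most
$$Chk^{-2\zeta}\int_{|u|\le k^\theta}\int_{|v|\le k^{2\zeta}}\exp\Big\{-\frac12\sum_{j<k}\omega(ug_j+ve_j)\Big\}\,dv\,du.$$
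We must show that the double integral is $O(k^\zeta/\gamma_k)$.

For $k/2\le j<k$ we have $|ve_j|b_k\le Ck^{2\zeta-1}\gamma_k\to0$, so $\omega(ve_j)\le C/k$. By (3) and Lemma 8, the integrand is at most $C\exp\{-c(\gamma_k|u|)^a\}$. This suffices on the region where $|v|\le k^\zeta$ or $\gamma_k|u|>k^{2\zeta}$.

On the remaining region, let $m$ be the largest integer for which $|v|e_m$ exceeds a sufficiently small fixed constant. Then $|v|e_j\in[c,\delta/2]$ for $m\le j\le2m$, and $m=|v|^{1/(1-d)+o(1)}$. Since $1-d>1/2$, we have $k^c\le m\le k^{4\zeta}<k/2$. For these $j$, the bound $|g_j|\le Cj$ gives $|ug_j|\le Ck^{6\zeta}/\gamma_k\to0$. Hence the integrand is at most $e^{-cm}$, which is smaller than every power of $1/k$. □

The last lemma is an inequality of Freedman's (1975) type. The factor $1+\lambda V_i$ in its proof is an instance of the perturbed test function method; see Kushner (1984).

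LEMMA 12. *Let $\phi_1,\dots,\phi_n$ be adapted, with $|\phi_k|\le1$. Put*
$$A_i=\sum_{k\le i}\phi_k,\qquad Q_i=\sum_{k\le i}|\phi_k|,\qquad V_i=E_i(A_n-A_i).$$
*Suppose that $|\phi_i|+|V_i|\le B$ for $1\le i\le n$, where $B$ is a constant. Then $EA_n^2\le2B\,EQ_n$. Moreover, for $0<\varepsilon\le1$ and $y\ge1$,*

$$P\big(|A_i|>\varepsilon Q_i+3y\text{ for some }i\le n\big)\le6e^{-\varepsilon y/(2B)}P(Q_n\ge y).\tag{14}$$

PROOF. The first assertion follows from $EA_n^2=\sum_iE[\phi_i(\phi_i+2V_i)]$.

Let $\lambda=\varepsilon/(2B)$. By the mean value theorem, for some $|z|\le\varepsilon/2$,
$$\log\frac{1+\lambda(V_i+\phi_i)}{1+\lambda V_i}=\frac{\lambda\phi_i}{1+z}\ge\lambda(\phi_i-\varepsilon|\phi_i|).$$
Since $E_{i-1}(V_i+\phi_i)=V_{i-1}$, it follows that
$$\Pi_i=(1+\lambda V_i)\exp\{\lambda(A_i-\varepsilon Q_i)\}$$
is a positive supermartingale.

Let $\tau$ be the first $i$ with $Q_i\ge y$. For $i\le\tau$ we have $|A_i|\le2y$. Thus $A_i>\varepsilon Q_i+3y$ forces $\tau<i$ and $\Pi_i/\Pi_\tau\ge e^{\lambda y}/3$. By the maximal inequality, conditionally on $\mathcal F_\tau$, this happens for some $i$ with probability at most $3e^{-\lambda y}P(\tau\le n)$. The same argument applies to $-\phi_k$. □

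## 6. Proofs of Propositions 6 and 7.

We first compare adjacent dyadic intervals and then chain over scales, in the spirit of continuity proofs for local times such as Barlow (1988). Put $v_{n,j}=2^j/n+2^{-\eta j}$ for $n\le\infty$.

LEMMA 13. *Write $\ell=\ell_{n,j}(t,x)$ and $\ell'=\ell_{n,j}(t,x+2^{-j})$.*

(i) *If $2^j\le n\le\infty$, then $E\ell\le C$ and $E(\ell-\ell')^2\le Cv_{n,j}$.*

(ii) *There is a constant $K$ such that, with $\varepsilon_{n,j}=K(jv_{n,j})^{1/2}$, the event*
$$\mathcal E_{n,j}=\{|\ell-\ell'|\le\varepsilon_{n,j}(2+\ell+\ell')\text{ for all }t\in[0,1],\ x\in\mathbb R\}$$
*has probability at least $1-2^{-j}$, for all $j\ge1$ and $n\le\infty$.*

PROOF. By (7) it suffices to treat finite $n$. Put $m=n2^{-j}$. For adjacent dyadic intervals $I,I'$ of length $2^{-j}$, take $\phi_k=\mathbb I_I(Y_k)-\mathbb I_{I'}(Y_k)$. Then
$$A_{[nt]}=m(\ell-\ell'),\qquad Q_{[nt]}=m(\ell+\ell').$$
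Apply (13) with $U=I$ and $J=I\cup I'$, and sum using (2). This shows that Lemma 12 applies, for any horizon up to $n$, with
$$B=C_0(1+m2^{-\eta j})=C_0mv_{n,j}.$$
Also $EQ_n\le C(m+1)$ by (12). This proves (i).

For (ii), let $K\ge2$. We may assume $\varepsilon=\varepsilon_{n,j}<1$, since otherwise the event is certain. Then $m>1$ and $y=2\varepsilon m/3\ge1$. The sum of $Q_n$ over all pairs $(I,I')$ equals $2n$. Hence the sum of $P(Q_n\ge y)$ over these pairs is at most $2n/y\le3\cdot4^j$. By (14),
$$P(\mathcal E_{n,j}^c)\le18\cdot4^j\exp\{-K^2j/(3C_0)\},$$
which is at most $2^{-j}$ if $K$ is large. □

PROOF OF PROPOSITION 6. The value of $\ell_{n,i-1}$ on a dyadic interval is the mean of the values of $\ell_{n,i}$ on its two halves. If $|x-x'|\le2^{-r}$, then $I_r(x)$ and $I_r(x')$ are equal or adjacent. For such $x,x'$, and for $j\ge r$ with $2^j\le n\le\infty$, Lemma 13(i) therefore gives

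$$\|\ell_{n,j}(t,x')-\ell_{n,r}(t,x)\|_2\le C\sum_{i=r}^jv_{n,i}^{1/2}\le C\{(2^j/n)^{1/2}+2^{-\eta r/2}\}.\tag{15}$$

On $\mathcal E_{n,i}$, adjacent values of $\log(1+\ell_{n,i})$ differ by at most $3\varepsilon_{n,i}$, provided $\varepsilon_{n,i}\le1/2$. So on $\bigcap_{i\ge r}\mathcal E_{n,i}$, for all $t$ and all $|x-x'|\le2^{-r}$,

$$\Big|\log\frac{1+\ell_{n,j}(t,x')}{1+\ell_{n,r}(t,x)}\Big|\le3\sum_{i=r}^j\varepsilon_{n,i}\le C\{(j2^j/n)^{1/2}+(r2^{-\eta r})^{1/2}\},\tag{16}$$

provided the right side is at most $1$. This event has probability at least $1-2^{1-r}$.

Take $n=\infty$. Almost surely, (16) holds for all large $r$. Each $\ell_{\infty,r}$ is bounded, is Lipschitz in $t$ uniformly in $x$, and vanishes as $|x|\to\infty$. It follows that $\ell_{\infty,j}$ converges uniformly to a bounded, uniformly continuous function $L$ vanishing at infinity. By (15), the convergence also holds in $\mathbf L^2$ at each point. For dyadic $I$ we have $\int_IL(t,x)\,dx=\mu_{\infty,t}(I)$, so $L$ is a local time.

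Finally take $j=j_n$, let $n\to\infty$ using (7), and then let $r\to\infty$. From (15) and Lemma 13(i) we obtain (i). From (16) we obtain uniform convergence in probability of $\log(1+\ell_{n,j_n})$ to $\log(1+L)$. This gives (ii), because $L$ is bounded. □

PROOF OF PROPOSITION 7. Put
$$w=\frac{s\log n}n,\qquad\nu=\big\lceil e^{\sqrt{\log n}}\big\rceil,\qquad M=\big[(\log n)^{2(1+\eta)/\eta}\big].$$
A *cell* is an interval $[x,x+w)$. A quantity is *negligible* if it has a nonrandom bound $O(\nu^{-c})$, uniformly in the location and block considered. It remains negligible after multiplication by any power of $\log n$.

Divide time into blocks $(t_{b-1},t_b]$, $1\le b\le M$, where $t_b=[nb/M]$. Write $E^b,P^b$ for conditioning on $\mathcal F_{t_{b-1}}$. By (2) and Hölder's inequality,

$$w\sum_{k\le2n/M}\rho_k\le C/\log n.\tag{17}$$

For $x\in\mathbb R$ put $J_x=[x,x+1/\nu)$ and
$$G_b=G_b(x)=w\nu\sum_{t_{b-1}<k\le t_b}\mathbb I_{J_x}(Y_k).$$
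The proof of the first part of Theorem 3 used only Proposition 6. With $f=\mathbb I_{[0,1)}$ and $\beta_n=\nu$ it gives

$$\sum_{b\le M}G_b(x)=\{sL(1,x)+o_P(1)\}\log n,\quad\text{uniformly in }x.\tag{18}$$

By (12) and (17), the terms of $G_b$ with $k\ge i$ have total conditional expectation, given $\mathcal F_i$, at most $\lambda_n=C/\log n$, for $t_{b-1}\le i\le t_b$. Following Khas'minskii (1959), expand $G_b^p$ over ordered indices and condition successively. This gives $E^bG_b^p\le p!\lambda_n^{p-1}E^bG_b$, so

$$E^be^{zG_b}\le1+\frac{zE^bG_b}{1-z\lambda_n},\qquad0\le z<1/\lambda_n.\tag{19}$$

In particular $Ee^{G_b/(2\lambda_n)}\le2$, and so $\max_bG_b(x)\to0$ in probability for each $x$.

*Proof of* (i). We track the unvisited cells block by block, as in the differential equation method [Wormald (1995)]. Fix $x$ in the interior of $J$. Place $N_0=[1/(w\nu)]$ disjoint cells in $J_x$, and note that $\log N_0\sim\log n$. Let $N_b$ be the number of these cells not visited by time $t_b$, and let $U_b$ be their union. For $k$ in block $b$ put
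$$\phi_k=\mathbb I_{\{N_{b-1}\ge\nu\}}\Big\{\frac{\mathbb I_{U_{b-1}}(Y_k)}{N_{b-1}}-w\nu\,\mathbb I_{J_x}(Y_k)\Big\},$$
and let $\Delta_b$ be the sum of the $\phi_k$ over the block.

For large $n$, $|\phi_k|\le1/\nu$. Use this bound for lags up to $\sqrt\nu$, and (13) for larger lags. Then Lemma 12 applies within the block with
$$B=C(\nu^{-1/2}+\nu^{-\eta}\log n+\nu^{-\sigma/2}),$$
which is negligible. Also $E\sum|\phi_k|\le C\log n$ by (12). Hence $E\Delta_b^2$ is negligible, and $\sum_b|\Delta_b|\to0$ in probability.

Each visit removes at most one cell. So $N_b\ge N_{b-1}(1-G_b-|\Delta_b|)$ whenever $N_{b-1}\ge\nu$. Let $b^*$ be the first $b$ with $N_b<\nu$, or $M$ if there is none. Since $\max_b(G_b+|\Delta_b|)=o_P(1)$, (18) gives
$$\log N_{b^*}\ge\log N_0-(1+o_P(1))\sum_b(G_b+|\Delta_b|)=\{1-sL(1,x)+o_P(1)\}\log n.$$
On $\{sL(1,x)<1\}$ this exceeds $\log\nu$, outside an event of probability $o(1)$. Then $b^*=M$, and an unvisited cell remains in $J_x\subset J$. The event $\{sL_J<1\}$ is the union of the events $\{sL(1,x)<1\}$ over rational interior points $x$. This proves (i).

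*Proof of* (ii). Fix $0<\varepsilon<1/2$ and a cell $I=[x,x+w)$. Let $W_b$ be the number of $k\in(t_{b-1}+\nu,t_b]$ with $Y_k\in I$. The first $\nu$ times of the block contribute at most $w\nu^2$ to $G_b$. By (13), $E^bW_b-E^bG_b$ is therefore negligible.

We next bound $E^b\binom{W_b}2$ according to the time $r$ between the two visits. Conditioning at the earlier visit and using (12) and (17), the pairs with $r>r_0$ contribute at most $C(1/\log n+r_0^{-\sigma})E^bW_b$. Fix $r_0$ so that this is at most $\frac\varepsilon2E^bW_b$ for large $n$.

Under (C.1), Lemma 11 bounds the contribution of $r\le r_0$ by $C(\nu^{-\zeta}\log n+\nu^{-\sigma})$, which is negligible. If instead $\xi_1$ has no atoms, that contribution is $o(1)E^bW_b$. Indeed, $\gamma_nw\to0$ and
$$P_k(Y_{k+r}\in I)\le\sup_yP(|c_0\xi_1-y|\le\gamma_nw)\to0.$$
In either case, $\mathbb I_{\{W_b\ge1\}}\ge W_b-\binom{W_b}2$ yields
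$$P^b(W_b\ge1)\ge(1-\varepsilon)E^bG_b-O(\nu^{-c}).$$

Take $z=1-2\varepsilon$. By (19), for large $n$,
$$E^b\big[e^{zG_b}\mathbb I_{\{W_b=0\}}\big]\le E^be^{zG_b}-P^b(W_b\ge1)\le1+O(\nu^{-c}).$$
Iterating over the $M$ blocks and applying Markov's inequality, we get
$$P\Big(I\text{ is unvisited},\ z\sum_bG_b(x)\ge\log n\Big)\le\frac2n.$$

There are $O(n/\log n)$ points $x\in J\cap\varepsilon w\mathbb Z$. Every subinterval of $J$ longer than $(1+\varepsilon)w$ contains a cell starting at one of them. A union bound and (18) give
$$P\big((1-2\varepsilon)sL_J>1,\ nD_n(J)>(1+\varepsilon)s\log n\big)\to0.$$
Replacing $s$ by $s/(1+\varepsilon)$ and letting $\varepsilon\downarrow0$ proves (ii). □

## REFERENCES

ANGST, J. and POLY, G. (2017). A weak Cramér condition and application to Edgeworth expansions. *Electron. J. Probab.* **22**.

BARLOW, M. T. (1988). Necessary and sufficient conditions for the continuity of local time of Lévy processes. *Ann. Probab.* **16**.

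BINGHAM, N. H., GOLDIE, C. M. and TEUGELS, J. L. (1987). *Regular Variation.* Cambridge Univ. Press.

BORODIN, A. N. and IBRAGIMOV, I. A. (1995). *Limit Theorems for Functionals of Random Walks.* Proc. Steklov Inst. Math. **195**.

DEHEUVELS, P. (1984). Strong limit theorems for maximal spacings from a general univariate distribution. *Ann. Probab.* **12**.

DUFFY, J. A. (2016). A uniform law for convergence to the local times of linear fractional stable motions. *Ann. Appl. Probab.* **26** 45–72.

ESSEEN, C. G. (1968). On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* **9**.

FREEDMAN, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3**.

JEGANATHAN, P. (2004). Convergence of functionals of sums of r.v.s to local times of fractional stable motions. *Ann. Probab.* **32** 1771–1795.

JESSEN, B. and WINTNER, A. (1935). Distribution functions and the Riemann zeta function. *Trans. Amer. Math. Soc.* **38**.

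KASAHARA, Y. and MAEJIMA, M. (1988). Weighted sums of i.i.d. random variables attracted to integrals of stable processes. *Probab. Theory Related Fields* **78**.

KASPARIS, I. (2026). Conventional inference under nonstationary heavy tailed fractional processes & arrays. arXiv:2610.25237.

KHAS'MINSKII, R. Z. (1959). On positive solutions of the equation $\mathfrak Au+Vu=0$. *Theory Probab. Appl.* **4**.

KUSHNER, H. J. (1984). *Approximation and Weak Convergence Methods for Random Processes.* MIT Press.

VYSOTSKY, V. (2015). Limit theorems for random walks that avoid bounded sets, with applications to the largest gap problem. *Stochastic Process. Appl.* **125**.

WANG, Q. and PHILLIPS, P. C. B. (2009). Asymptotic theory for local time density estimation and nonparametric cointegrating regression. *Econometric Theory* **25**.

WORMALD, N. C. (1995). Differential equations for random processes and random graphs. *Ann. Appl. Probab.* **5**.
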